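\documentclass[10pt]{article}

\usepackage{latexsym}
\usepackage{theorem}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{fullpage}

\newenvironment{proof}[1][Proof]
{\par\noindent{\bf #1:} }{\hspace*{\fill}\nolinebreak{$\Box$}\bigskip\par}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theorembodyfont{\upshape}
\newtheorem{defn}{Definition}

\newcommand{\pw}{\textup{pw}}
\newcommand{\bw}{\textup{bw}}
\newcommand{\EX}{{\tt EX}}
\newcommand{\FIN}{{\tt FIN}}
\newcommand{\SO}{{\tt SO}}
\newcommand{\BO}{{\tt BO}}
\newenvironment{code}[1]
{\par\medskip\noindent\begin{minipage}{\linewidth}\hrule\vspace*{3pt}#1\vspace*{3pt}\hrule\vspace*{4pt}}
{\vspace*{4pt}\hrule\end{minipage}\par\medskip}
\newcommand{\ind}[1]{\par\noindent\hangindent=#1em\hangafter=0}

\begin{document}

\title{From Circumference to Pathwidth in Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
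\maketitle

\begin{center}
\parbox[c]{12 cm}{
\begin{center}
\textbf{Abstract}
\end{center}

We show that a matroid whose largest circuit has $k$ elements has pathwidth at most $6(k-1)$, and hence branchwidth at most $6k-5$. This settles two conjectures of Bria\'nski, Joret and Seweryn. A linear bound was known for graphic and cographic matroids, while for general matroids the known bound was quadratic. Our bounds are optimal up to the factor $6$. For a connected matroid it is enough to bound the sizes of the circuits through one arbitrarily chosen element.

The proof resembles the method by which Dereniowski turned path decompositions of graphs into connected ones. We grow a set of elements and keep its border under control by advancing to a bottleneck. In his work the border is charged to bags of a given decomposition, and here it is charged to a single circuit.
}
\end{center}

\section{Introduction}
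\label{sec:intro}

Branchwidth and pathwidth measure how well a matroid can be taken apart along separations of small order, in a tree-like and in a linear fashion, respectively. The \emph{pathwidth} $\pw(M)$ of a matroid $M$ is small if the elements of $M$ can be listed so that every initial segment of the list is weakly connected to the rest~\cite{GGW}. (Section~\ref{sec:definitions} gives the definitions.) For the matroid of a linear code, the pathwidth is the state complexity of the best trellis of the code~\cite{Kashyap}.

A basic question about a width parameter is which substructures are forced when it is large. One of the simplest candidates is a large circuit. The \emph{circumference} $c(M)$ of a matroid $M$ having a circuit is the maximum size of a circuit of $M$, and the \emph{cocircumference} of $M$ is the circumference of its dual $M^*$. Bria\'nski, Joret and Seweryn~\cite[Section~4]{BJS} made the following two conjectures.
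\begin{itemize}
\item[(A)] Every matroid of circumference $k$ has branchwidth $O(k)$.
\item[(B)] Every connected matroid of circumference $k$ has pathwidth $O(k)$.
\end{itemize}
The second one implies the first one, and already the first one is described in~\cite{BJS} as wide open. In this paper we prove both.

\subsection{Related work}

Birmel\'e~\cite{Birmele} proved that the treewidth of a graph with a cycle is less than its circumference. For $2$-connected graphs, Bria\'nski, Joret, Majewski, Micek, Seweryn and Sharma~\cite{BJMMSS} showed that the circumference bounds even the treedepth, and therefore the pathwidth. On the dual side, it is shown in~\cite{BJS} that a $2$-connected graph whose bonds have at most $k$ edges has treewidth at most $k$ and pathwidth at most $3k-2$. Together with the known relations between the width of a graph and that of its cycle matroid~\cite{Kashyap,MT}, these results give (A) and (B) for graphic and for cographic matroids. The proofs work with the vertices of the graph, and no other case of (B) is known to the authors of~\cite{BJS}.

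For arbitrary matroids, the best bound we are aware of is $O(k^2)$, for both parameters. As noted in~\cite{BJS}, it follows from a theorem of Seymour (see~\cite{DOO}): contracting a largest circuit of a connected matroid decreases the circumference. Each such contraction costs up to $k-1$ in the width, and there may be $\Omega(k)$ rounds. The same bound follows from the depth decompositions of Kardo\v{s}, Kr\'al', Liebenau and Mach~\cite{KKLM}.

Our method has a parallel in a different problem. Dereniowski~\cite{Dereniowski} proved that the connected pathwidth of a connected graph $G$ is at most $2\,\pw(G)+1$. He grows a connected set, called an expansion. An expansion grown carelessly keeps old parts of its border, and its width is then unbounded. He prevents this by advancing each border to a bottleneck, which maintains an invariant that charges the border to a single bag of the input decomposition.

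\subsection{This work}

For an element $p$ of a connected matroid $M$ with at least two elements, let $c(M,p)$ be the maximum size of a circuit containing $p$. We prove that
\[
\pw(M)\leq 6\,(c(M,p)-1).
\]
No representability is assumed. It follows that $\pw(M)\leq 6(c(M)-1)$ and $\bw(M)\leq 6\,c(M)-5$ for every matroid with a circuit, where $\bw(M)$ is the branchwidth. The same bounds hold with the cocircumference in place of the circumference.

The quadratic bound loses because the borders left by successive circuits add up, just as the borders of a careless expansion do. Our remedy resembles the scheme of~\cite{Dereniowski}, although no theorem from that paper is used. We grow an expansion whose whole border is charged to one circuit $C$ through $p$. In a step, an arc of $C$ is exchanged for an ear of $C$. The unexplored parts that depend on the discarded arc can no longer be charged to the circuit, so they must be listed at once. The main point is that if the ear is long and the discarded arc is a bottleneck, meaning that it is as small as possible, then these parts are simpler than $M$ by a constant factor. Hence the recursion sums a geometric series. The idea of an induction with a prescribed root element is taken from the graph proofs in~\cite{BJMMSS,BJS}.

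\section{Preliminaries and basic definitions}
\label{sec:definitions}

All matroids are finite, and we follow Oxley~\cite{Oxley}. Let $M$ be a matroid with ground set $E=E(M)$ and rank function $r_M$. The \emph{nullity} of a set $X\subseteq E$ is $\eta_M(X)=|X|-r_M(X)$, and its \emph{connectivity} is
\[
\lambda_M(X)=r_M(X)+r_M(E\setminus X)-r_M(E).
\]
We have $\lambda_M(X)=\lambda_M(E\setminus X)=\lambda_{M^*}(X)$. Adding an element to $X$, or removing one, changes $\lambda_M(X)$ by at most $1$.

\begin{defn}
The \emph{width} of an ordering $e_1,\ldots,e_m$ of $E$ is the maximum of $\lambda_M(\{e_1,\ldots,e_i\})$ over $i=0,\ldots,m$. The \emph{pathwidth} $\pw(M)$ is the least width of an ordering of $E$.
\end{defn}

Thus $\pw(M)=\pw(M^*)$. Also, $\pw(M/e)\leq\pw(M)$ for each element $e$, because contraction does not increase connectivity.

A set $X$ is a \emph{separator} of $M$ if $\lambda_M(X)=0$. The minimal non-empty separators are the \emph{components} of $M$. They partition $E$, the separators are exactly the unions of components, and $M$ is \emph{connected} if it has one component. If $X$ is a separator of $M$, then $X\setminus S$ is a separator of $M/S$. If $D$ is a component, $Y\subseteq D$, and $W$ is a union of other components, then
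\begin{equation}\label{eq:sum}
\lambda_M(Y\cup W)=\lambda_{M|D}(Y).
\end{equation}
For disjoint sets $Y,S\subseteq E$, the formula $r_{M/S}(X)=r_M(X\cup S)-r_M(S)$ gives
\begin{equation}\label{eq:contract}
\lambda_M(Y)=\lambda_{M/S}(Y)+r_M(Y)-r_{M/S}(Y)\leq\lambda_{M/S}(Y)+r_M(S),
\end{equation}
and also $\eta_M(Y\cup S)=\eta_M(S)+\eta_{M/S}(Y)$.

We use three more standard facts. Every circuit of $M/S$ has the form $Z\setminus S$ for a circuit $Z$ of $M$. The circuits of $M$ are the complements of the hyperplanes of $M^*$. Finally,
\begin{equation}\label{eq:dual}
r_{M^*}(X)=\eta_M(E)-\eta_M(E\setminus X)\quad\textup{for each }X\subseteq E.
\end{equation}

\begin{defn}
Let $C$ be a circuit of $M$. An \emph{ear} of $C$ in $M$ is a circuit of $M/C$ that is not a circuit of $M$.
\end{defn}

Equivalently, an ear is a circuit of $M/C$ that is independent in $M$. In a graph, an ear of a cycle is a path outside the cycle that joins two of its vertices, and these two vertices cut the cycle into two arcs. The following well-known fact is the matroid version of this picture.

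\begin{lemma}\label{lem:arcs}
Let $Q$ be an ear of a circuit $C$ in $M$. There is a partition of $C$ into $t\geq 2$ non-empty sets $A_1,\ldots,A_t$ such that the circuits of $M$ contained in $C\cup Q$ are $C$ and the sets $C_i=(C\setminus A_i)\cup Q$, $i=1,\ldots,t$. Moreover, $A_i$ is a circuit of $M/C_i$.
\end{lemma}
\begin{proof}
Let $N=M|(C\cup Q)$. Its nullity is $\eta_M(C)+\eta_{M/C}(Q)=2$. Since $Q$ is a circuit of $N/C$, it is contained in a circuit of $N$, so $N$ has no coloops. Hence $N^*$ is a loopless matroid of rank $2$. Its hyperplanes are its parallel classes, and they partition $C\cup Q$. One of them is $Q$, the complement of the circuit $C$. Let $A_1,\ldots,A_t$ be the others. This gives the stated list of circuits. If $t=1$, then $Q$ is a circuit of $M$, which is excluded. Finally, $(N/C_i)^*=N^*|A_i$ is a single parallel class, so $A_i$ is a circuit of $N/C_i$ and hence of $M/C_i$.
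\end{proof}

The sets $A_1,\ldots,A_t$ are called the \emph{arcs} of the ear $Q$. There may be more than two of them: an ear of a circuit in $U_{2,4}$ has three.

In Sections~\ref{sec:simple}--\ref{sec:algorithm}, $M$ is a connected matroid with at least two elements, $p\in E$ is fixed, and
\[
n=c(M,p)-1.
\]
Thus $n\geq 1$, and every circuit containing $p$ has at most $n$ other elements and rank at most $n$.

\section{A simple ordering procedure}
\label{sec:simple}

We first describe a procedure $\SO$ (\emph{Simple Ordering}) that leaves its main choices open. The algorithm of Section~\ref{sec:algorithm} is one particular way of making them.

The procedure builds a list of the elements of $M$. It maintains the set $U$ of elements that are not yet listed and a circuit $C$ containing $p$. The set $E\setminus U$ is the current \emph{expansion}. Between the steps, $U$ will be a separator of $M/C$. By~(\ref{eq:contract}), this means that the border of the expansion is charged to $C$, in the sense that $\lambda_M(U)\leq r_M(C)\leq n$.

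There are two kinds of steps. Both may list a whole component $D$ of a contraction $M/S$ at once. We then say that the matroid $(M/S)|D$ is listed as a \emph{piece}, which means that $D$ is appended to the list in an order of minimum width for $(M/S)|D$.

\begin{code}{\textbf{Step} $\EX$ (\emph{Exchange})}
\noindent\textbf{Input:} An ear $Q\subseteq U$ of $C$ and an arc $A$ of $Q$ with $p\notin A$.
\ind{2} Let $S:=C\cup Q$ and $C':=(C\setminus A)\cup Q$.
\ind{2} Append the elements of $Q$ in any order.
\ind{2} For each component $D\subseteq U\setminus Q$ of $M/S$ that is not a component of $M/C'$, list $(M/S)|D$ as a piece.
\ind{2} Remove the listed elements from $U$ and set $C:=C'$.\par
\end{code}

\begin{code}{\textbf{Step} $\FIN$ (\emph{Finish})}
\ind{2} For each component $D\subseteq U$ of $M/C$, list $(M/C)|D$ as a piece.\par
\end{code}

\begin{code}{\textbf{Procedure} $\SO$ (\emph{Simple Ordering})}
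\noindent\textbf{Input:} The matroid $M$ and the element $p$.\par
\noindent\textbf{Output:} An ordering of $E$.
\ind{2} Choose a circuit $C$ containing $p$, list its elements in any order, and set $U:=E\setminus C$.
\ind{2} Execute Step~$\EX$ zero or more times, with any admissible inputs.
\ind{2} Execute Step~$\FIN$ and \textbf{return} the list.\par
\end{code}

\begin{lemma}\label{lem:invariant}
Before each step of $\SO$, the set $C$ is a circuit containing $p$ and $U$ is a separator of $M/C$. Step~$\EX$ can be executed only finitely many times, and the returned list is an ordering of $E$.
\end{lemma}
\begin{proof}
Initially $U$ is the ground set of $M/C$. Suppose that the first claim holds before an execution of $\EX$. By Lemma~\ref{lem:arcs}, $C'$ is a circuit, and it contains $p$. The set $U\setminus Q$ is a separator of $(M/C)/Q=M/S$, so it is a union of components of $M/S$. Those that remain unlisted are components of $M/C'$. Hence the new set $U$ is a separator of $M/C'$.

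Each execution of $\EX$ removes at least one element from $U$. Step~$\FIN$ lists all of $U$, because $U$ is a union of components of $M/C$.
\end{proof}

\begin{lemma}\label{lem:width}
Let $w\geq 0$. If every piece listed by $\SO$ has pathwidth at most $w$, then the returned ordering has width at most $2n+w$.
\end{lemma}
\begin{proof}
Let $Y$ be the set of unlisted elements at some moment. We bound $\lambda_M(Y)$. While the first circuit $C$ is being listed, $\lambda_M(Y)\leq r_M(E\setminus Y)\leq r_M(C)\leq n$.

Consider an execution of $\EX$, with $C$ and $U$ as at its beginning. Since $Q\subseteq C'\setminus\{p\}$, we have $|Q|\leq n$. By Lemma~\ref{lem:invariant} and~(\ref{eq:contract}), $\lambda_M(U)\leq n$. Therefore $\lambda_M(Y)\leq\lambda_M(U)+|Q|\leq 2n$ while $Q$ is being listed.

Finally, suppose that a piece $(M/S)|D$ is being listed, where $S=C\cup Q$ in Step~$\EX$ and $S=C$ in Step~$\FIN$. In both cases $r_M(S)\leq 2n$. The set $Y$ consists of a final segment of the chosen ordering of $D$ and of some other components of $M/S$. By~(\ref{eq:sum}), $\lambda_{M/S}(Y)\leq w$, and by~(\ref{eq:contract}), $\lambda_M(Y)\leq w+2n$.
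\end{proof}

The bound of Lemma~\ref{lem:width} does not depend on the number of exchanges. It remains to choose the exchanges so that the pieces have small pathwidth.

\section{The bottlenecks}
\label{sec:bottlenecks}

A subset of $E$ is \emph{long} if it has more than $2n/3$ elements. Throughout this section $C$ is a circuit of $M$ such that $p\in C$ and $C\setminus\{p\}$ is long, and $U\subseteq E\setminus C$.

\begin{defn}
Consider all pairs $(Q,A)$ in which $Q\subseteq U$ is a long ear of $C$ in $M$ and $A$ is an arc of $Q$ with $p\notin A$. Such a pair is a \emph{bottleneck} of $(C,U)$ if $|A|$ is minimum among them.
\end{defn}

Every ear has at least two arcs, so a bottleneck exists whenever $U$ contains a long ear of $C$.

\begin{lemma}\label{lem:two}
Every long ear of $C$ has exactly two arcs.
\end{lemma}
\begin{proof}
Suppose that a long ear $Q$ has at least three arcs. Two of them avoid $p$, and the smaller of these, say $A$, has at most $(|C|-1)/2$ elements. The circuit $(C\setminus A)\cup Q$ contains $p$, and the number of its other elements is at least
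\[
\frac{|C|-1}{2}+|Q|>\frac n3+\frac{2n}{3}=n,
\]
a contradiction.
\end{proof}

The next lemma is the core of the paper, and it may help to read it first for a graph. There it says that no long path $R$, internally disjoint from $C\cup Q$, leads from an inner vertex of $A$ to another vertex of $C\cup Q$. If $R$ ends inside $Q$, then some cycle contains $p$, $R$ and half of $Q$. If $R$ ends inside the other arc, then $R$ crosses $Q$ and some cycle contains $p$, $R$ and $Q$. If $R$ ends on $A$, then it has a smaller arc. The proof finds the same three cases in a matroid of rank $3$.

\begin{lemma}\label{lem:key}
Let $(Q,A)$ be a bottleneck of $(C,U)$ and let $C'=(C\setminus A)\cup Q$. Then the circuit $A$ of $M/C'$ has no long ear in $M/C'$ that is contained in $U\setminus Q$.
\end{lemma}
\begin{proof}
Suppose that $R\subseteq U\setminus Q$ is such an ear. Thus $R$ is long, $R$ is a circuit of $(M/C')/A=M/(C\cup Q)$, and $R$ is independent in $M/C'$. Let $B=C\setminus A$. By Lemma~\ref{lem:two}, $A$ and $B$ are the arcs of $Q$, and $p\in B$.

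Let $N=M|(C\cup Q\cup R)$. Its nullity is $\eta_M(C\cup Q)+1=3$. It has no coloops, because $C$ and $C'$ cover $C\cup Q$, and $R$ is contained in a circuit of $N$. Hence $N^*$ is a loopless matroid of rank $3$. We call its flats of rank $1$ \emph{points} and its flats of rank $2$ \emph{lines}. Two distinct points lie on a unique line, and two distinct lines have at most one point in common. The complements of the lines in $E(N)$ are the circuits of $N$, and these are circuits of $M$.

By Lemma~\ref{lem:arcs}, the sets $A\cup B$, $B\cup Q$ and $A\cup Q$ are circuits. So
\[
Q\cup R,\qquad A\cup R,\qquad B\cup R
\]
are three distinct lines. Their intersection $R$ is a point, and each of $Q$, $A$, $B$ is a union of points. Since $R$ is independent in $M/C'$, we have $\eta_N(C'\cup R)=1$. The complement of $C'\cup R$ in $E(N)$ is $A$, so~(\ref{eq:dual}) gives $r_{N^*}(A)=2$. Thus $A$ contains two distinct points $\alpha_1$ and $\alpha_2$.

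Let $\pi$ be a point contained in $Q$ with the fewest elements, and let $\ell_i$ be the line through $\pi$ and $\alpha_i$, $i=1,2$. The line $\ell_i$ differs from $Q\cup R$ and from $A\cup R$. Therefore
\begin{equation}\label{eq:lines}
\ell_i\cap(Q\cup R)=\pi\quad\textup{and}\quad\ell_i\cap(A\cup R)=\alpha_i.
\end{equation}
In particular $\ell_1\neq\ell_2$, so $\ell_1\cap\ell_2=\pi$. As $p\notin\pi$, we may assume by symmetry that $p\notin\ell_1$. Then
\[
Z=E(N)\setminus\ell_1
\]
is a circuit that contains $p$, $R$ and $Q\setminus\pi$. We consider three cases.

\begin{list}{}{\leftmargin=4em\labelwidth=3.5em}
\item[Case 1:] $\pi\neq Q$. Then $Q$ contains at least two points, so $|Q\setminus\pi|\geq|Q|/2$. Hence $|Z|-1\geq|R|+|Q|/2>n$, which contradicts the definition of $n$.

\item[Case 2:] $\pi=Q$ and $\ell_1$ contains a point $\beta\subseteq B$. Note that $p\notin\beta$. Let $\ell$ be the line through $\beta$ and $\alpha_2$. It differs from $B\cup R$, so $\ell\cap(B\cup R)=\beta$, and thus $\ell$ avoids $p$ and $R$. By~(\ref{eq:lines}) it also differs from $\ell_1$, so $\ell\cap\ell_1=\beta$, and thus $\ell$ avoids $Q$. The circuit $E(N)\setminus\ell$ therefore contains $p$, $Q$ and $R$. Since $|Q|+|R|>4n/3$, this again contradicts the definition of $n$.

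\item[Case 3:] $\pi=Q$ and $\ell_1\cap B=\emptyset$. By~(\ref{eq:lines}), $\ell_1=Q\cup\alpha_1$, so $Z=(C\setminus\alpha_1)\cup R$. The circuit $Z$ shows that $R$ is dependent in $M/C$. Every proper subset of $R$ is independent in $M/(C\cup Q)$, and hence in $M/C$. So $R$ is a circuit of $M/C$. It is not a circuit of $M$, being a proper subset of $Z$. Thus $R\subseteq U$ is a long ear of $C$ in $M$, and by Lemma~\ref{lem:arcs} the set $\alpha_1=C\setminus Z$ is one of its arcs. But $p\notin\alpha_1$ and $|\alpha_1|<|A|$, which is impossible because $(Q,A)$ is a bottleneck.
\end{list}
All cases lead to a contradiction.
\end{proof}

\section{The algorithm}
\label{sec:algorithm}

The algorithm $\BO$ (\emph{Bottleneck Ordering}) starts with a largest circuit through $p$ and always exchanges at a bottleneck. We use it to prove that a good ordering exists, and make no claim about its running time.

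\begin{code}{\textbf{Algorithm} $\BO$ (\emph{Bottleneck Ordering})}
\noindent\textbf{Input:} The matroid $M$ and the element $p$.\par
\noindent\textbf{Output:} An ordering of $E$.
\ind{2} Choose a circuit $C$ with $p\in C$ and $|C|=n+1$, list its elements in any order, and set $U:=E\setminus C$.
\ind{2} \textbf{while} $U$ contains a long ear of $C$ in $M$ \textbf{do}
\ind{4} Execute Step~$\EX$ for a bottleneck $(Q,A)$ of $(C,U)$.
\ind{2} \textbf{end while}
\ind{2} Execute Step~$\FIN$ and \textbf{return} the list.\par
\end{code}

The set $C\setminus\{p\}$ is long at the start, since $n\geq 1$. It is long after each exchange, since it then contains the long ear $Q$. So the results of Section~\ref{sec:bottlenecks} apply in every iteration. Each run of $\BO$ is a run of $\SO$, and by Lemma~\ref{lem:invariant} it stops and returns an ordering of $E$.

The pieces listed in the two kinds of steps have a common description.

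\begin{lemma}\label{lem:pieces}
Every piece listed by $\BO$ has the form $(K/F)|D$, where
\begin{itemize}
\item[\textup{(i)}] $K$ is a matroid and $F$ is a circuit of $K$,
\item[\textup{(ii)}] $D$ is a component of $K/F$ but not a component of $K$,
\item[\textup{(iii)}] every ear of $F$ in $K$ that is contained in $D$ has at most $2n/3$ elements.
\end{itemize}
\end{lemma}
\begin{proof}
For a piece listed in Step~$\EX$ take $K=M/C'$ and $F=A$, so that $K/F=M/(C\cup Q)$. Then (i) holds by Lemma~\ref{lem:arcs}, (ii) holds by the choice of $D$ in that step, and (iii) holds by Lemma~\ref{lem:key}.

For a piece listed in Step~$\FIN$ take $K=M$ and $F=C$. The only component of $M$ is $E$, and $D\neq E$, so (ii) holds. Condition (iii) holds because the loop has ended.
\end{proof}

\section{The width guarantee of the algorithm}
\label{sec:bound}

To apply induction to a piece, we add one element to it so that all circuits through the new element come from ears.

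\begin{lemma}\label{lem:root}
Let $F$ be a circuit of a matroid $K$, and let $D$ be a component of $K/F$ that is not a component of $K$. Suppose that every ear of $F$ in $K$ contained in $D$ has at most $s$ elements. Then there are a connected matroid $K'$ with at least two elements and an element $a$ of $K'$ such that
\[
K'/a=(K/F)|D\quad\textup{and}\quad c(K',a)-1\leq s.
\]
\end{lemma}
\begin{proof}
We first show that $D$ contains an ear of $F$. Otherwise every circuit of $(K/F)|D$ is a circuit of $K$. Then a subset of $D$ is independent in $K$ if and only if it is independent in $K/F$, that is, $K|D=(K/F)|D$. The equality in~(\ref{eq:contract}) gives $\lambda_K(D)=\lambda_{K/F}(D)=0$. As $K|D$ is connected, $D$ is a component of $K$, a contradiction.

Let $R\subseteq D$ be an ear of $F$, and let $a,a'\in F$ belong to different arcs of $R$. By Lemma~\ref{lem:arcs}, $K$ has a circuit $Z\subseteq F\cup R$ with $a\in Z$ and $a'\notin Z$. Define
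\[
K'=\big(K/(F\setminus\{a,a'\})\big)\big|(D\cup\{a\}).
\]
Since $F\setminus\{a'\}$ spans $F$, we have $K'/a=(K/F)|D$, and this matroid is connected. The element $a$ is not a loop of $K'$, because $F\setminus\{a'\}$ is independent in $K$. It is not a coloop of $K'$, because the circuit $Z$ shows that $a$ is spanned in $K$ by $(F\setminus\{a,a'\})\cup D$. Hence the component of $K'$ containing $a$ also contains an element of $D$. Its intersection with $D$ is a non-empty separator of $K'/a$, so it equals $D$. Thus $K'$ is connected.

Let $R'\cup\{a\}$, with $R'\subseteq D$, be a circuit of $K'$. Then $R'$ is a circuit of $K'/a$, and so of $K/F$. Also, $R'$ is independent in $K'$, and so in $K$. Therefore $R'$ is an ear of $F$ in $K$, and $|R'|\leq s$.
\end{proof}

\begin{theorem}\label{thm:main}
If $M$ is a connected matroid with at least two elements and $p\in E(M)$, then
\[
\pw(M)\leq 6\,(c(M,p)-1).
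\]
\end{theorem}
\begin{proof}
We use induction on $n=c(M,p)-1$. Let $n\geq 1$, and assume that the theorem holds for all pairs with a smaller value of this parameter. (For $n=1$ there are no such pairs.) Run $\BO$ for $M$ and $p$, and let $P$ be any piece that it lists. By Lemmas~\ref{lem:pieces} and~\ref{lem:root}, $P=K'/a$, where $K'$ is connected, has at least two elements, and satisfies $c(K',a)-1\leq 2n/3<n$. The induction hypothesis gives
\[
\pw(P)\leq\pw(K')\leq 6\cdot\frac{2n}{3}=4n.
\]
By Lemma~\ref{lem:width}, the ordering returned by $\BO$ has width at most $2n+4n=6n$.
\end{proof}

\section{Applications to branchwidth and to codes}
\label{sec:applications}

A \emph{branch decomposition} of a matroid $M$ is a tree of maximum degree at most $3$ whose leaves are the elements of $M$. Each edge of the tree splits $E(M)$ into a set $X$ and its complement, and the width of the edge is $\lambda_M(X)+1$. The \emph{branchwidth} $\bw(M)$ is the least integer $b$ for which some branch decomposition has all edges of width at most $b$. Attaching the elements to a path in an optimal order shows that $\bw(M)\leq\pw(M)+1$~\cite{Kashyap}.

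\begin{theorem}\label{thm:conjectures}
If a matroid $M$ has circumference $k$ or cocircumference $k$, then $\pw(M)\leq 6(k-1)$ and $\bw(M)\leq 6k-5$. In particular, conjectures \textup{(A)} and \textup{(B)} hold.
\end{theorem}
\begin{proof}
Both widths are invariant under duality, so we may assume that $c(M)=k$. A component with one element has pathwidth $0$, and by Theorem~\ref{thm:main} any other component has pathwidth at most $6(k-1)$. By~(\ref{eq:sum}), concatenating optimal orderings of the components gives $\pw(M)\leq 6(k-1)$. The bound on $\bw(M)$ follows.
\end{proof}

Neither bound can be improved by more than the factor $6$. For $k\geq 2$ let $M=U_{k-1,3k-3}$, which is connected and has circumference $k$. If both $X$ and its complement have at least $k-1$ elements, then $\lambda_M(X)=k-1$. Every ordering has such an initial segment. Every branch decomposition has an edge with at least a third of the leaves on each side. Hence $\pw(M)\geq k-1$ and $\bw(M)\geq k$.

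Applying Theorem~\ref{thm:main} to $M$ and to $M^*$ gives the matroid counterpart of the rooted statements for graphs in~\cite{BJMMSS,BJS}.

\begin{theorem}\label{thm:rooted}
In a connected matroid $M$ with at least two elements, every element belongs to a circuit of size at least $\pw(M)/6+1$ and to a cocircuit of size at least $\pw(M)/6+1$.
\hspace*{\fill}$\Box$
\end{theorem}

We end with a reformulation for linear codes. A non-zero codeword is \emph{minimal} if its support does not properly contain the support of another non-zero codeword. The supports of the minimal codewords are the circuits of the column matroid $M$ of a parity-check matrix. For a given order of the coordinates, the state space of the minimal trellis that follows an initial segment $X$ has dimension $\lambda_M(X)$; see~\cite{Kashyap}. So Theorem~\ref{thm:conjectures} yields the following.

\begin{theorem}\label{thm:codes}
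Suppose that all minimal codewords of a non-zero linear code over $\mathbb{F}_q$ have weight at most $k$. Then the coordinates can be ordered so that the minimal trellis of the code has at most $q^{6(k-1)}$ states at each level.
\hspace*{\fill}$\Box$
\end{theorem}

\section{Conclusions}
\label{sec:conclusions}

We summarize the results and mention what remains open.
\begin{itemize}
\item[$\circ$] The pathwidth and the branchwidth of a matroid are at most linear in its circumference, and also in its cocircumference, as conjectured in~\cite{BJS}. In a connected matroid, a circuit and a cocircuit of size linear in the pathwidth pass through every element.
\item[$\circ$] The best multiplicative constant lies between $1$ and $6$, and we have not determined it. For graphic and cographic matroids the constants that follow from~\cite{BJMMSS,BJS} are smaller than ours. We do not know whether $\pw(M)\leq c(M)-1$ holds in general.
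\item[$\circ$] Unlike the conversion in~\cite{Dereniowski}, our construction is not shown to be efficient, since it has to find long ears. It would be interesting to have a polynomial-time algorithm that, given an independence oracle, returns a circuit $C$ together with an ordering of width $O(|C|)$.
\end{itemize}

\end{document}
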